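\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\DeclareMathOperator{\eval}{eval}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}

\title{Optimal lacunary generating functions for Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h_n(u)$ be the Hermite polynomials with exponential generating function $e^{uz+z^2/2}$. Gessel and Jayawant wrote $\sum h_{3n}(u)z^n/n!$ as an elementary function times a hypergeometric series in one variable. We give umbral and combinatorial proofs of a formula of the same shape for any finite set of steps in place of the single step 3. If the largest step is $k\ge3$, and $r$ of the steps exceed 2, then the last factor is a series in $\min(r+1,k-2)$ variables. We prove that this number cannot be lowered, even if arbitrary functions, algebraic operations and integrals are nested to any depth. We also prove that for a fixed complex number $u$, the series $\sum h_{kn}(u)z^n/n!$ has a finite expression in hypergeometric functions if and only if $k\le3$ or $u=0$.
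\end{abstract}

\section{Introduction}\label{S:intro}

We take the Hermite polynomials in the normalization
\[
\sum_{n=0}^\infty h_n(u)\frac{z^n}{n!}=e^{uz+z^2/2}.
\]
The usual ones are $H_n(u)=(-\ii\sqrt2)^nh_n(\ii\sqrt2\,u)$, where $\ii=\sqrt{-1}$. An identity of Doetsch \cite{doetsch}, proved combinatorially by Foata \cite{foata}, says that
\[
\sum_{n=0}^\infty h_{2n}(u)\frac{z^n}{n!}=\frac{e^{u^2z/(1-2z)}}{\sqrt{1-2z}}.
\]
Gessel and Jayawant \cite{gj} found the next case,
\begin{equation}\label{E:gj}
\sum_{n=0}^\infty h_{3n}(u)\frac{z^n}{n!}=\frac{e^{(w-u)(3u-w)/6}}{\sqrt{1-6wz}}\;
{}_2F_0\Bigl(\frac16,\frac56;-;\frac{54z^2}{(1-6wz)^3}\Bigr),
\end{equation}
where $w=u+3w^2z$. For a general step $k$, Behr, Duchamp and Penson \cite{bdp} expressed $\sum h_{kn+\ell}(u)z^n/n!$ by infinite series with a hypergeometric function in each term. In this paper we extend \eqref{E:gj} to all steps, and we decide exactly when a finite formula as simple as \eqref{E:gj} exists.

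Let $S$ be a finite set of positive integers with largest element $k\ge3$, and let $r$ be the number of elements of $S$ greater than 2. For $\ell\ge0$ put
\[
F_\ell=\sum_{(n_j)_{j\in S}}h_{\ell+\sum jn_j}(u)\prod_{j\in S}\frac{z_j^{n_j}}{n_j!}.
\]
Let $P(t)=\sum_{j\in S}z_jt^j$ and $V(t)=P(t)-(t-u)^2/2$. Let $w$ be the power series satisfying $w=u+P'(w)$, that is, $V'(w)=0$, and set
\begin{equation}\label{E:data}
T=V(w),\qquad \Delta=1-P''(w),\qquad \xi_j=\frac{P^{(j)}(w)}{j!\,\Delta^{j/2}}\quad(3\le j\le k).
\end{equation}
Finally, let $\mu_{2n}=(2n)!/(2^nn!)$ and $\mu_{2n+1}=0$, and let
\[
\Phi_p(\xi_3,\dots,\xi_k)=\sum_{m_3,\dots,m_k\ge0}\mu_{p+3m_3+\dots+km_k}\prod_{j=3}^k\frac{\xi_j^{m_j}}{m_j!}.
\]

\begin{theorem}\label{T:formula}
We have
\begin{equation}\label{E:main}
F_\ell=\frac{e^T}{\sqrt\Delta}\sum_{p=0}^\ell\binom\ell p\frac{w^{\ell-p}}{\Delta^{p/2}}\,\Phi_p(\xi_3,\dots,\xi_k).
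\end{equation}
\end{theorem}

If $S=\{k\}$ and $z=z_k$, then
\begin{equation}\label{E:single}
w=u+kzw^{k-1},\quad T=\frac{(w-u)(ku-(k-2)w)}{2k},\quad\Delta=1-k(k-1)zw^{k-2}.
\end{equation}
For $k=3$ we recover \eqref{E:gj}, and for $k=4$ we get
\[
\sum_{n=0}^\infty h_{4n}(u)\frac{z^n}{n!}=\frac{e^{(w-u)(2u-w)/4}}{\sqrt{1-12w^2z}}
\sum_{m,n\ge0}\frac{\mu_{6m+4n}}{(1-12w^2z)^{3m+2n}}\frac{(4wz)^{2m}}{(2m)!}\frac{z^n}{n!}.
\]
The series $\Phi_p$ in \eqref{E:main} has $k-2$ arguments. It is also a power series in the $r+1$ algebraic functions $\beta=w\sqrt\Delta$ and $\alpha_m=z_m\Delta^{-m/2}$ ($m\in S$, $m\ge3$), because $\xi_j=\sum_{m\ge j}\binom mj\alpha_m\beta^{m-j}$. So \eqref{E:main} needs only series in
\[
d(S)=\min(r+1,\,k-2)
\]
variables. Our main result is that no formula can do with fewer.

To state it we must say what a formula is. Write $x_1,\dots,x_\nu$ for the variables $u$ and $z_j$. A \emph{differential field} will be an extension of $\C(x)$ with commuting derivations $\partial_i$ that extend $\partial/\partial x_i$. We write $\nabla y=(\partial_1y,\dots,\partial_\nu y)$.

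\begin{defn}\label{D:tower}
A \emph{$d$-tower} is a differential field built from $\C(x)$ in finitely many steps. Each step adjoins to the current field $L$ an element $y$ and all its derivatives, where either
\begin{itemize}
\item[(a)] $y$ is algebraic over $L$, or
\item[(b)] for some $a_1,\dots,a_d\in L$ and $v\in L^\nu$, one of $\nabla y-v$ and $\nabla y/y-v$ is a linear combination of $\nabla a_1,\dots,\nabla a_d$.
\end{itemize}
A series has a \emph{formula of arity $d$} if the differential field that it generates embeds over $\C(x)$ in a $d$-tower.
\end{defn}

By the chain rule, (b) with $v=0$ allows $y=f(a_1,\dots,a_d)$ for \emph{any} analytic function or formal power series $f$. Other choices of $v$ allow indefinite integrals with $d$ parameters, and their exponentials.

\begin{theorem}\label{T:arity}
For every $\ell\ge0$, the series $F_\ell$ has a formula of arity $d$ if and only if $d\ge d(S)$.
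\end{theorem}

In particular, functions of one variable suffice exactly when $k=3$. This is the case of \eqref{E:gj} and of the extension to $h_{3m+2n+\ell}$ suggested in \cite{gj}.

One might still hope for hypergeometric functions whose parameters depend on $u$, or for a formula at special values of $u$. So fix $u\in\C$ and take $z$ as the only variable. We say that a series has a \emph{hypergeometric formula} if it lies, in the same sense, in a field built from $\C(z)$ by steps (a), steps (b) with $d=0$, and steps in which
\begin{itemize}
\item[(c)] $y$ satisfies a generalized hypergeometric differential equation, with complex parameters, with respect to some nonconstant $a\in L$.
\end{itemize}

\begin{theorem}\label{T:hyp}
Let $k\ge1$ and $u\in\C$. Then $\sum_nh_{kn}(u)z^n/n!$ has a hypergeometric formula if and only if $k\le3$ or $u=0$.
\end{theorem}

Thus for $k\ge4$ and $u\ne0$ the infinite series in \cite{bdp} cannot be replaced by a finite hypergeometric expression.

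Theorem \ref{T:formula} is an instance of the classical expansion of a Gaussian integral about a saddle point \cite{biz}, and its combinatorial proof follows \cite{gj} and Wright \cite{wright}. The new results are Theorems \ref{T:arity} and \ref{T:hyp}. Ostrowski \cite{ostrowski} proved that $\sum x^n/n^s$ is not a superposition of algebraic functions and analytic functions of one variable. He did so by showing that it satisfies no algebraic differential equation, whereas our series satisfy linear ones. The closest results to Theorem \ref{T:hyp} are those of Fres\'an and Jossen \cite{fj} and Fres\'an, Lam and Qin \cite{flq}. They used differential Galois theory to find $E$-functions and $G$-functions that are not polynomials in hypergeometric functions of the corresponding kind. Pila and Tsimerman \cite{pt} treated nested compositions of abelian integrals. Our use of differential forms comes from Ax \cite{ax} and from \cite{bcfn}, and our Lie algebra of symmetries is in the spirit of Umemura \cite{umemura}.

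In section \ref{S:umbral} we prove \eqref{E:main} umbrally and obtain a linear differential system for the $F_\ell$. In section \ref{S:comb} we prove \eqref{E:main} by counting graphs. In section \ref{S:galois} we apply \eqref{E:main} to all the roots of $V'$ in order to study the Galois group of the system. In section \ref{S:opt} we prove Theorems \ref{T:arity} and \ref{T:hyp}.

\section{The Umbral Proof}\label{S:umbral}

We use the classical umbral calculus of Rota and Taylor \cite{rt}, with the umbra $M$ of \cite{gj}.

\subsection{The umbra $M$ and a linear system}

Let $R$ be a ring of formal series. Call $f(M)=\sum f_nM^n$ \emph{admissible} if $f_n\to0$ in $R$, and in that case put $\eval f(M)=\sum f_n\mu_n$. Then $\eval(u+M)^n=h_n(u)$. Since $\mu_{n+1}=n\mu_{n-1}$, we have
\begin{equation}\label{E:parts}
\eval\bigl(f'(M)-Mf(M)\bigr)=0.
\end{equation}

In the next lemma $R$ contains $\Q[x]$, and the $\partial_i$ act continuously on it. If $e^T$ is not in $R$, we treat it as a symbol with $\partial_ie^T=(\partial_iT)e^T$.

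\begin{lemma}\label{L:saddle}
Let $w\in R$ be any root of $V'$, and define $T$, $\Delta$, $\xi_j$ by \eqref{E:data}. Suppose that $\Delta^{-1/2}\in R$ and that the powers of each $\xi_j$ tend to $0$. Then the right sides $G_\ell$ of \eqref{E:main} satisfy
\begin{gather}
\partial G_\ell/\partial z_j=G_{\ell+j},\qquad \partial G_\ell/\partial u=G_{\ell+1}-uG_\ell,\label{E:der}\\
\ell G_{\ell-1}+uG_\ell-G_{\ell+1}+\sum_{j\in S}jz_jG_{\ell+j-1}=0.\label{E:rec}
\end{gather}
\end{lemma}

\begin{proof}
Put $\sigma=\Delta^{-1/2}$ and $t=w+\sigma M$. By Taylor's formula, $V(t)+M^2/2=T+\sum_j\xi_jM^j$. Hence $\mathcal E=e^{V(t)+M^2/2}$ is $e^T$ times an admissible series. For a polynomial $Q$ let $\Lambda(Q)=\eval\sigma Q(t)\mathcal E$, so that $G_\ell=\Lambda(t^\ell)$. Applying \eqref{E:parts} to $f=Q(t)\mathcal E$ gives
\begin{equation}\label{E:exact}
\Lambda(Q'+V'Q)=0,
\end{equation}
and the case $Q=t^\ell$ is \eqref{E:rec}.

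Now let $\partial$ be one of the $\partial_i$, acting with $M$ held fixed. Then $\partial t=\lambda(t)$, where $\lambda(t)=\partial w+(t-w)\partial\sigma/\sigma$. Note that $\lambda'=\partial\sigma/\sigma$. With $Q=\lambda t^\ell$ we find
\[
\partial G_\ell=\Lambda\bigl((\partial V)t^\ell+Q'+V'Q\bigr)=\Lambda\bigl((\partial V)t^\ell\bigr),
\]
where $\partial V$ is obtained by differentiating the coefficients of $V$. This is \eqref{E:der}, since $\partial V/\partial z_j=t^j$ and $\partial V/\partial u=t-u$.
\end{proof}

Put $N=k-1$. By \eqref{E:rec}, each $G_\ell$ is a linear combination of $G_0,\dots,G_{N-1}$ with coefficients in $\Q[x,1/z_k]$. So the column $f=(G_0,\dots,G_{N-1})^{\mathsf T}$ satisfies a system
\begin{equation}\label{E:system}
\partial_if=A_if\qquad(1\le i\le\nu),
\end{equation}
where the $N\times N$ matrices $A_i$ have entries in $\Q[x,1/z_k]$ and do not depend on the root $w$.

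\subsection{Proof of the formula}

Apply Lemma \ref{L:saddle} to the power series root $w$ in $R=\Q[u][[z_j:j\in S]]$. By \eqref{E:der}, the coefficient of $\prod z_j^{n_j}/n_j!$ in $G_\ell$ is the value of $G_{\ell+\sum jn_j}$ when all the $z_j$ are zero. At that point $w=u$, $\Delta=1$ and $T=\xi_j=0$, so $G_m=\eval(u+M)^m=h_m(u)$. Thus $G_\ell=F_\ell$, which is Theorem \ref{T:formula}.

\section{The Combinatorial Proof}\label{S:comb}

We use the product and exponential formulas \cite[Chapter 5]{stanley}. Recall that $h_n(u)$ counts matchings of an $n$-element set, with weight $u$ for each unmatched element.

\subsection{Graphs and $w$-trees}

For each $j\in S$ take $n_j$ labeled vertices of weight $z_j$, each with $j$ half-edges marked $1,\dots,j$. Add an unlabeled \emph{root} with $\ell$ marked half-edges, and choose a matching of all the half-edges. Matched pairs are edges, and unmatched half-edges have weight $u$. The exponential generating function for these graphs is $F_\ell$.

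To \emph{attach a $w$-tree} to a half-edge is either to leave it unmatched or to match it with a half-edge of a new tree of labeled vertices. In the second case it meets a vertex of some weight $z_j$ at one of $j$ half-edges, and $w$-trees are attached to the other $j-1$. So the generating function for $w$-trees satisfies $w=u+P'(w)$. In the same way, $P^{(i)}(w)$ counts a vertex with an ordered list of $i$ half-edges left free and $w$-trees attached to the rest.

\subsection{Components with at most one cycle}

We first count components that do not contain the root. Trees with a distinguished vertex are counted by $P(w)$, and trees with a distinguished edge by $P'(w)^2/2$. A tree has one more vertex than it has edges, so trees are counted by $P(w)-P'(w)^2/2=T$.

Components with one cycle, together with a direction on that cycle, are counted by $\sum_{m\ge1}P''(w)^m/m=-\log\Delta$. The marks distinguish the two directions, even for cycles of length 1 or 2, so we divide by 2. By the exponential formula, components of these two kinds contribute the factor $e^T/\sqrt\Delta$.

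\subsection{The remaining components}

What is left consists of the component of the root and the components with more than one cycle. Let the degree of a vertex be its number of matched half-edges. Repeatedly delete labeled vertices of degree 1, and then suppress the labeled vertices of degree 2. The result is a graph in which every labeled vertex has degree at least 3. Say that it has $m_j$ labeled vertices of degree $j$ and that the root has degree $p$.

We reverse this reduction as follows. Choosing $p$ half-edges of the root and attaching $w$-trees to the others gives $\binom\ell pw^{\ell-p}$. The vertices of degree $j$, each with an unordered set of $j$ free half-edges, give $(P^{(j)}(w)/j!)^{m_j}/m_j!$. The $p+\sum jm_j$ free half-edges can be paired in $\mu_{p+\sum jm_j}$ ways. Finally, each of the resulting $(p+\sum jm_j)/2$ edges is replaced by a path, which gives $\sum_mP''(w)^m=1/\Delta$. Summing over $p$ and the $m_j$, we get the sum in \eqref{E:main}, and the product formula completes the proof.

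\section{The Galois Group}\label{S:galois}

For Picard--Vessiot theory we refer to \cite[Chapters 1 and 3, Appendix D]{vdps}. Recall that the Galois group is unchanged when the algebraically closed field of constants is enlarged. Recall also that a linear differential equation has formal solutions at $z=0$ involving exponentials $e^q$, where each \emph{exponential part} $q$ is a polynomial without constant term in a fractional power of $1/z$. For every character $\chi$ of the additive group of such polynomials, the substitution $e^q\mapsto\chi(q)e^q$ lies in the Galois group, and so does the formal monodromy. Katz \cite{katz87} used these elements to compute the groups of related equations of Airy type.

\subsection{A single step and a fixed $u$}

\begin{lemma}\label{L:fixed}
Let $S=\{k\}$ with $k\ge3$, and let $u$ be a nonzero complex number. The Galois group of the system $df/dz=Af$ over $\C(z)$ contains $SL_N$. If $k\ge4$, the exponential parts at $z=0$ include $0$ and two that are linearly independent over $\C$.
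\end{lemma}

\begin{proof}
Put $m=k-2$, $\zeta=e^{2\pi\ii/m}$ and $s=(kz)^{-1/m}$. Let $s_0=0$, and let $s_j=\zeta^js$ for $1\le j\le m$. The roots of $V'$ are the power series $w_0$ and the series $w_j=s_j-u/m+O(1/s)$ in $\C((1/s))$. For $j\ge1$ we have $\Delta=-m+O(1/s)$ and $\xi_i=O(s^{2-i})$, so Lemma \ref{L:saddle} applies to every root. By \eqref{E:single}, the solution belonging to $w_j$ is a nonzero vector over $\C((1/s))$ times $e^{q_j}$, where
\[
q_j=-\frac m{2k}s_j^2+us_j\qquad(0\le j\le m).
\]
For $i\ne j$ the difference $q_i-q_j$ is nonzero. It determines $s_i-s_j$ and $s_i^2-s_j^2$, and therefore determines $i$ and $j$. If $m\ge2$, then $q_1$ and $q_2$ are linearly independent.

These solutions are the columns of a fundamental matrix $Y$. Let $\fg$ be the Lie algebra of the Galois group. Conjugation by the matrix of $\chi$ multiplies the matrix unit $e_{ij}$ by $\chi(q_i-q_j)$, so $\fg$ is spanned by diagonal matrices and some of the $e_{ij}$. The formal monodromy fixes $q_0$ and permutes $q_1,\dots,q_m$ cyclically. It is therefore enough to show that $\fg$ contains some $e_{j0}$ and some $e_{0j}$ with $j\ge1$. For then it contains all of them, and they generate $\fsl_N$.

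We first note that $F_0,\dots,F_{k-2}$ cannot all converge, whatever the complex number $u$. If they did, so would $F_{k-1}$, by \eqref{E:rec}. We would then have $|h_n(u)|\le c^{n+1}(n!)^{1/k}$ for some $c$, and the entire function $e^{uz+z^2/2}$ would have order at most $k/(k-1)<2$.

Suppose that $\fg$ contains no $e_{j0}$. Then the identity component of the group multiplies column 0 of $Y$, namely $(F_0,\dots,F_{k-2})^{\mathsf T}$, by scalars. The nonzero entries of this column then have algebraic logarithmic derivatives, so they converge. This is a contradiction.

Suppose that $\fg$ contains no $e_{0j}$. The same reasoning applies to row 0 of $Y^{-1}$, once we have identified that row. Define a linear functional on polynomials in $\tau$ by $\Lambda^*(\tau^\ell)=\ii^\ell F_\ell(-\ii u,-\ii^kz)$. By \eqref{E:der} and \eqref{E:rec},
\[
\Lambda^*(Q'-V'Q)=0,\qquad \partial_z\Lambda^*(\tau^\ell)=-\Lambda^*(\tau^{\ell+k}).
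\]
Let $B=(V'(t)-V'(\tau))/(t-\tau)$ and $J=(t^k-\tau^k)/(t-\tau)$. Then
\[
\partial_zB+(t^k-\tau^k)B=(\partial_t+V'(t))J+(\partial_\tau-V'(\tau))J.
\]
With \eqref{E:exact}, this shows that $\Lambda\Lambda^*B$ is constant for the functional $\Lambda$ of each root. In other words, if $\Lambda^*B=\sum b_\ell t^\ell$, then the row $b=(b_0,\dots,b_{k-2})$ has $bY$ constant. For $j\ge1$, entry $j$ of $bY$ lies in $\C((1/s))e^{q_j}$ and so vanishes. The matrix of coefficients of $B=kz\sum_{i}t^i\tau^{k-2-i}-1$ is invertible over $\C(z)$. Hence $b$ is a nonzero constant multiple of row 0 of $Y^{-1}$, and its convergence would imply that of the series $F_\ell(-\ii u,-\ii^kz)$ for $\ell\le k-2$. This is again a contradiction.
\end{proof}

\subsection{The general system}

Now let $S$ be arbitrary and let $u$ be a variable. Let $C\supseteq\C$ be algebraically closed, and put $K=C(x)$. Take $u$ and $\eta_j=z_ju^{j-2}$ as coordinates. Let $\mathbb K$ be the field of Puiseux series in $1/u$ over $C_\eta=\overline{C(\eta)}$. It contains $\overline K$, and we write $\deg$ for the largest exponent of $u$ in a series.

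The polynomial $V'$ is irreducible over $K$, since it has the form $u+P'(t)-t$. So it has distinct roots $w_1,\dots,w_N$. Since $V(ut)/u^2$ has coefficients in $C[\eta]$, each root has
\[
w\in uC_\eta,\qquad T\in u^2C_\eta,\qquad\Delta\in C_\eta\setminus\{0\},\qquad\xi_j\in u^{2-j}C_\eta.
\]
Thus Lemma \ref{L:saddle} gives a matrix solution $\hat Y\operatorname{diag}(e^{T_1},\dots,e^{T_N})$ of \eqref{E:system}, with $\hat Y$ over $\mathbb K$. The entries of $\hat Y$ have leading terms $\Delta_i^{-1/2}w_i^\ell$, so $\hat Y$ is invertible by Vandermonde's formula. In particular, the system is integrable.

\begin{corollary}\label{C:group}
The Galois group of \eqref{E:system} over $K$ contains $SL_N$.
\end{corollary}

\begin{proof}
The system is regular where $z_k\ne0$. On the line where $u=1$ and $z_j=0$ for $j<k$, it restricts to the system of Lemma \ref{L:fixed}. Restriction replaces the Galois group by a subgroup. Indeed, the group is the stabilizer of all subsystems of tensor constructions, and these are subbundles over the regular locus, so they restrict to subsystems.
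\end{proof}

The next lemma is where the number $d(S)$ enters. For $D=\sum c_i\partial_i$ we write $A(D)=\sum c_iA_i$.

\begin{lemma}\label{L:directions}
Let $g\in GL_N(\overline K)$. Let $W$ be the space of all $D=\sum c_i\partial_i$, with $c_i\in\overline K$, such that $Dg-A(D)g$ is a scalar multiple of $g$. Then $\dim W\le\nu-d(S)$.
\end{lemma}

\begin{proof}
Let $\vartheta_1,\dots,\vartheta_\nu$ be the derivations $u\,\partial/\partial u$ and $\partial/\partial\eta_j$ in the new coordinates. None of them raises degrees. The matrix with entries $\vartheta_l(T_i-T_1)$ is $u^2\Gamma$, where $\Gamma$ has entries in $C_\eta$.

Suppose that $D=\sum c_l\vartheta_l\in W$ and $\max_l\deg c_l=0$. Write $Dg-A(D)g=\kappa g$. A nonzero entry $\phi_i$ in column $i$ of $g^{-1}\hat Y$ satisfies $D\phi_i/\phi_i=-\kappa-DT_i$. Hence $D(T_i-T_1)=D\phi_1/\phi_1-D\phi_i/\phi_i$ has degree at most 0. Taking the coefficient of $u^2$, we see that the vector of constant terms of the $c_l$ is a nonzero element of $\ker\Gamma$.

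If $\dim W>\nu-\operatorname{rank}\Gamma$, then some nonzero $D\in W$ is supported on a maximal set of independent columns of $\Gamma$. Multiplying $D$ by a power of $u$, we contradict the previous paragraph. So it remains to show that $\operatorname{rank}\Gamma=d(S)$.

In the original coordinates, $\partial T_i/\partial u=w_i-u$ and $\partial T_i/\partial z_j=w_i^j$. Therefore $1+\operatorname{rank}\Gamma$ is the dimension of the span of the $t^j$, for $j\in\{0,1\}\cup S$, in $\overline K[t]/(V')$. The relation $tV'\equiv0$ shows that this span contains $t^2$. So it is the image of the space $\mathcal P$ spanned by the $t^j$ with $j\in\{0,1,2\}\cup S$, which has dimension $r+3$. The multiples of $V'$ of degree at most $k$ are spanned by $V'$ and $tV'$. We always have $tV'\in\mathcal P$. We have $V'\in\mathcal P$ exactly when $S$ contains all of $3,\dots,k$, that is, when $r=k-2$. The rank is thus $r+1$ if $r<k-2$, and $k-2$ otherwise.
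\end{proof}

\section{The Proof of Optimality}\label{S:opt}

Formula \eqref{E:main} gives the ``if'' part of Theorem \ref{T:arity}. The ``if'' part of Theorem \ref{T:hyp} follows from the first three displayed identities of section \ref{S:intro} and from the fact that $\sum\mu_{kn}z^n/n!$ is hypergeometric in $z$ or $z^2$. We begin the two converses together. For Theorem \ref{T:hyp} we assume that $k\ge4$ and $u\ne0$, and we take $\nu=1$, $x_1=z$ and $\ell=0$.

Suppose that $F_\ell$ lies in a tower. The Galois group contains $SL_N$, so the system is irreducible, and the derivatives of $F_\ell\ne0$ span $F_0,\dots,F_{N-1}$ over $\C(x)$. Hence the tower contains the entries of a nonzero solution $f$ of \eqref{E:system}. We will find a derivation that annihilates the tower but not $f$.

\subsection{Symmetries}

Embed the tower in an existentially closed differential field $U$. This means that a finite system of algebraic differential equations and inequations over $U$ has a solution in $U$ whenever it has one in an extension. The field $U$ and its field of constants $C$ are algebraically closed. Put $K=C(x)$, and choose a fundamental matrix $Y\in GL_N(U)$ for \eqref{E:system}.

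Let $\fm$ be the Lie algebra of derivations of $U$ that vanish on $K$ and commute with every $\partial_i$. For $\delta\in\fm$, the matrix $\rho(\delta)=Y^{-1}\delta Y$ has constant entries, and $\rho\colon\fm\to\mathfrak{gl}_N(C)$ is a homomorphism of Lie algebras.

Let $\Omega$ be the space of K\"ahler differentials of $U$ over $K$. The rule $\partial_i(a\,db)=(\partial_ia)\,db+a\,d(\partial_ib)$ makes it a left module over the ring $\mathcal D=U[\partial_1,\dots,\partial_\nu]$ of differential operators, and $\fm=\operatorname{Hom}_{\mathcal D}(\Omega,U)$. Call $\omega\in\Omega$ \emph{horizontal} if $\partial_i\omega=0$ for all $i$. The entries of $Y^{-1}dY$ are horizontal.

\begin{lemma}\label{L:separate}
Let $\mathcal N$ be a submodule of $\Omega$, and let $\omega$ be horizontal. If every $\delta\in\fm$ that annihilates $\mathcal N$ also annihilates $\omega$, then $\omega\in\mathcal N$.
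\end{lemma}

\begin{proof}
If $\omega\notin\mathcal N$, there is a homomorphism $\mathcal N\oplus U\omega\to U$ that takes $\mathcal N$ to 0 and $\omega$ to 1. To extend it to $\Omega$, it suffices to show that $U$ is an injective $\mathcal D$-module. We use Baer's criterion.

Let $I$ be a left ideal, and let $\phi\colon I\to U$ be a homomorphism. The module $X=(\mathcal D\oplus U)/\{(L,-\phi(L)):L\in I\}$ contains $U$. The $\partial_i$ extend to commuting derivations of the symmetric algebra of $X$ over $U$. The quotient of this algebra by the relation $(0,1)=1$ is a polynomial ring over $U$, in which $y=(1,0)$ satisfies $Ly=\phi(L)$ for all $L\in I$. Since $\mathcal D$ is Noetherian, these equations follow from finitely many of them. So they have a solution in $U$, and $\phi$ extends to $\mathcal D$.
\end{proof}

\begin{corollary}\label{C:onto}
The image $\rho(\fm)$ contains $\fsl_N(C)$.
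\end{corollary}

\begin{proof}
If a linear form $\lambda$ vanishes on $\rho(\fm)$, then $\lambda(Y^{-1}dY)=0$ by the lemma with $\mathcal N=0$. Each element of the Lie algebra of the Galois group is $Y^{-1}DY$ for a derivation $D$ of $K(Y)$ over $K$, and $D$ extends to $U$. So $\lambda$ vanishes on this Lie algebra, which contains $\fsl_N(C)$.
\end{proof}

Call an ideal $\fa$ of $\fm$ \emph{large} if $\rho(\fa)\supseteq\fsl_N(C)$. Since $\fsl_N$ is simple, Corollary \ref{C:onto} shows that $\rho(\fa)$ consists of scalar matrices whenever $\fa$ is not large. If $\fa$ and $\fb$ are large, then so is $[\fa,\fb]$, and hence so is $\fa\cap\fb$.

No large ideal annihilates the entries of $f$. For $f=Yc$ with $0\ne c\in C^N$, and $\delta f=Y\rho(\delta)c$. On the other hand, the large ideal $\fm$ annihilates $\C(x)$. So we will have a contradiction once we show that each step of the tower preserves the property of being annihilated by a large ideal. This is clear for steps (a).

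\subsection{Functions of $a_1,\dots,a_p$}\label{S:functions}

Let $a_1,\dots,a_p\in U$ have linearly independent gradients. Choose $a_{p+1},\dots,a_\nu$ among the $x_i$ so that all $\nu$ gradients are independent. Let $D_1,\dots,D_\nu$ be the basis of $\mathcal T=\sum U\partial_i$ with $D_ia_i=1$ and $D_ia_j=0$ for $j\ne i$. An element of $\mathcal T$ that annihilates every $a_j$ is zero, so the $D_i$ commute. Let $E=\bigcap_{i>p}\ker D_i$, which is the field of all functions of $a_1,\dots,a_p$ in $U$. For $\delta\in\fm$ and $y\in E$, put
\[
\tilde\delta=\delta-\sum_{j\le p}\delta(a_j)D_j,\qquad \theta(y)=dy-\sum_{j\le p}(D_jy)\,da_j.
\]
In the language of symmetries of differential equations, $\tilde\delta$ is the evolutionary form of $\delta$. It records how $\delta$ changes a function when the arguments are held fixed.

\begin{lemma}\label{L:ideal}
(i) The derivation $\tilde\delta$ commutes with the $D_i$, and $\delta\mapsto\tilde\delta$ is a homomorphism of Lie algebras. The set $\fn_a=\{\delta\in\fm:\tilde\delta E=0\}$ is an ideal.

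(ii) The forms $\theta(y)$ span a submodule $\mathcal N_a$ of $\Omega$, whose annihilator in $\fm$ is $\fn_a$.
\end{lemma}

\begin{proof}
(i) The derivation $\tilde\delta$ is the unique element of $\delta+\mathcal T$ that annihilates $a_1,\dots,a_\nu$. We have $[\fm,\mathcal T]\subseteq\mathcal T$ and $[\mathcal T,\mathcal T]\subseteq\mathcal T$. So $[\tilde\delta,D_i]$ lies in $\mathcal T$, and $[\tilde\delta,\tilde\epsilon]$ lies in $[\delta,\epsilon]+\mathcal T$. Both annihilate every $a_j$, which proves the first two statements. It follows that $\tilde\delta$ preserves $E$, and $\fn_a$ is the kernel of the homomorphism $\delta\mapsto\tilde\delta|_E$.

(ii) For $y\in E$ we have $\partial_iy=\sum_{j\le p}(\partial_ia_j)D_jy$. Applying this to $y$ and to each $D_jy$ gives
\begin{equation}\label{E:theta}
\partial_i\theta(y)=\sum_{j\le p}(\partial_ia_j)\,\theta(D_jy).
\end{equation}
Finally, the value of $\delta$ on $\theta(y)$ is $\tilde\delta y$.
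\end{proof}

\begin{lemma}\label{L:step}
Suppose that a large ideal $\fa$ annihilates $L$, and that $L'$ is obtained from $L$ by a step (b). Discard redundant arguments, so that the remaining ones $a_1,\dots,a_p$ have independent gradients. If $\fn_a$ is large, then a large ideal annihilates $L'$.
\end{lemma}

\begin{proof}
The ideal $\fb=\fa\cap\fn_a$ is large. Every $\delta\in\fb$ has $\tilde\delta=\delta$, so it commutes with the $D_i$ and annihilates $E$. The coefficients of the $D_i$ lie in $L$. So either $D_iy\in L$ for all $i>p$, or $D_iy/y\in L$ for all $i>p$.

Let $\delta,\epsilon\in\fb$. In the first case $\delta y\in E$, so $\epsilon\delta y=0$. In the second case $\delta y/y\in E$, so $\epsilon\delta y=(\delta y)(\epsilon y)/y$. In both cases $[\delta,\epsilon]y=0$. Hence the large ideal $[\fb,\fb]$ annihilates $L$, $y$, and the derivatives of $y$.
\end{proof}

We will also use derivations $D$ of $U$ that vanish only on $C$. For such a $D$, the derivation $D'=D-\sum_iD(x_i)\partial_i$ vanishes on $K$. Its values on our forms are
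\begin{equation}\label{E:pair}
\begin{aligned}
\langle D',Y^{-1}dY\rangle&=Y^{-1}\Bigl(DY-\sum_iD(x_i)A_iY\Bigr),\\
\langle D',\theta(y)\rangle&=Dy-\sum_{j\le p}(D_jy)\,Da_j.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{T:arity}}

By Lemma \ref{L:step}, it suffices to show that $\fn_a$ is large whenever $p<d(S)$. Suppose that it is not, so that $\rho(\fn_a)$ consists of scalars. By Lemmas \ref{L:separate} and \ref{L:ideal}(ii), we have $\lambda(Y^{-1}dY)\in\mathcal N_a$ for every linear form $\lambda$ that vanishes on the identity matrix.

Let $D$ be any derivation of $U$ over $E$. By \eqref{E:pair}, $D'$ annihilates $\mathcal N_a$, so $DY-\sum D(x_i)A_iY$ is a scalar multiple of $Y$. Divide $Y$ by one of its nonzero entries to get a matrix $g$. Then
\begin{equation}\label{E:g}
Dg-\sum_iD(x_i)A_ig\quad\text{is a scalar multiple of }g.
\end{equation}
If $D$ vanishes on $E(x)$, this gives $Dg=0$, because $g$ has an entry equal to 1. So $g$ is algebraic over $E(x)$.

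Choose a transcendence basis of $E(x)$ over $C(x)$ from among the elements of $E$. Let $C'$ be the algebraic closure in $U$ of the field that this basis generates over $C$. Then the $x_i$ are algebraically independent over $C'$, and both $E(x)$ and the entries of $g$ lie in $\overline{C'(x)}$.

The derivations $D_{p+1},\dots,D_\nu$ show that $a_{p+1},\dots,a_\nu$ are algebraically independent over $E$. Hence $E(x)$ has $\nu-p$ linearly independent derivations over $E$. Extend each of them to a derivation $D$ of $U$. It vanishes on $C'$, so on $\overline{C'(x)}$ it equals $\sum D(x_i)\,\partial/\partial x_i$, the partial derivatives being taken over $C'$. By \eqref{E:g}, the space $W$ of Lemma \ref{L:directions}, with constant field $C'$, has dimension at least $\nu-p>\nu-d(S)$. This contradiction proves Theorem \ref{T:arity}.

The argument applies to every nonzero solution of \eqref{E:system}. For $S=\{4\}$ one solution is given by the integrals $\int t^\ell e^{V(t)}dt$ along a suitable line. After rescaling $t$, the first of these is an elementary factor times the Pearcey integral $\int_{-\infty}^\infty e^{\ii(t^4+bt^2+ct)}dt$, where $b$ and $c$ are independent algebraic functions of $u$ and $z$. Definition \ref{D:tower} is invariant under algebraic changes of variables, so the Pearcey integral has no formula of arity 1.

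\subsection{Proof of Theorem \ref{T:hyp}}

For a step (b) with $d=0$ we have $E=C$ and $\fn_a=\fm$, so Lemma \ref{L:step} applies. Consider a step (c). We use section \ref{S:functions} with $p=\nu=1$, so that $E=U$ and $D_1=d/da$. Write the hypergeometric equation as a system $D_1Z=B(a)Z$, with $B$ rational and $Z$ a fundamental matrix over $U$. Then $y$ is a $C$-linear combination of entries of $Z$.

By Lemma \ref{L:ideal}(i), $\rho_Z(\delta)=Z^{-1}\tilde\delta Z$ has constant entries and defines a homomorphism of Lie algebras. Let $\fn$ be its kernel. If $\fa$ annihilates $L$, then $\fa\cap\fn$ annihilates $L$ and $y$. So it suffices to show that $\fn$ is large. Suppose that it is not.

Let $H$ be the Galois group of $Z$ over $\overline{C(a)}$, which is connected. Since $\tilde\delta$ vanishes on $\overline{C(a)}$ and commutes with $D_1$, we have $\rho_Z(\fm)\subseteq\Lie H$. By \eqref{E:theta}, the entries of $Z^{-1}\theta(Z)$ are horizontal. By \eqref{E:pair}, $\langle D',Z^{-1}\theta(Z)\rangle=Z^{-1}DZ$ for every derivation $D$ over $C(a)$. The proof of Corollary \ref{C:onto} now shows that $\rho_Z(\fm)=\Lie H$.

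Since $\rho(\fn)$ consists of scalars, there is a surjective homomorphism $\phi\colon\Lie H\to\mathfrak{pgl}_N$ with $\rho=\phi\circ\rho_Z$ modulo scalars. The adjoint action of $H$ on $\Lie H/\ker\phi$ gives an algebraic homomorphism $\varphi\colon H\to PGL_N$ with differential $\phi$. By Lemma \ref{L:separate} with $\mathcal N=0$, we have $Y^{-1}dY=\phi(Z^{-1}\theta(Z))$ modulo scalars. Hence, for every derivation $D$ of $U$ over $C(a)$,
\begin{equation}\label{E:YZ}
Y^{-1}DY-(Dz)\,Y^{-1}AY=\phi(Z^{-1}DZ)\quad\text{in }\mathfrak{pgl}_N(U).
\end{equation}

The Picard--Vessiot ring of $Z$ is the coordinate ring of an $H$-torsor \cite[Theorem 1.28]{vdps}, and this torsor has a point over $\overline{C(a)}$. So $Z=Z_0Z_1$, with $Z_0$ over $\overline{C(a)}$ and $Z_1\in H(U)$. Let $\psi=Y\varphi(Z_1)^{-1}\in PGL_N(U)$. Then \eqref{E:YZ} becomes
\[
\psi^{-1}D\psi=(Dz)\,\psi^{-1}A\psi.
\]
Taking $Dz=0$ shows that $\psi$ is algebraic over $C(a,z)$. Suppose that $z$ is transcendental over $C(a)$. Taking $Dz=1$ then shows that, over the constant field $\overline{C(a)}$, our system has an algebraic fundamental matrix up to a scalar factor. This contradicts Lemma \ref{L:fixed}. Therefore $a\in\overline K$, and the ratios of the entries of $Y$ lie in $\overline K(Z)$.

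Embed the Picard--Vessiot extension $\overline K(Y,Z)$ in the field of formal solutions at $z=0$. A generalized hypergeometric equation in the variable $a$ has at most one irregular singular point, and its exponential parts there are constant multiples of a single fractional power of $a$ \cite[Chapter 3]{katz90}. Substituting the Puiseux series for $a$, we see that all the exponential parts of $Z$ lie in one line $Cq$.

Every character $\chi$ that is trivial on $Cq$ therefore fixes $\overline K(Z)$, and so acts on the solutions of our system by a scalar. Since $0$ is an exponential part of the system, this scalar is 1. It follows that all the exponential parts of the system lie in $Cq$. By Lemma \ref{L:fixed}, two of them are linearly independent. This contradiction completes the proof of Theorem \ref{T:hyp}.

\begin{thebibliography}{99}
\bibitem{ax} J. Ax, On Schanuel's conjectures, \emph{Ann. of Math.} 93 (1971), 252--268.
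\bibitem{bdp} N. Behr, G. H. E. Duchamp and K. A. Penson, Explicit formulae for all higher order exponential lacunary generating functions of Hermite polynomials, arXiv:1806.08417.
\bibitem{biz} D. Bessis, C. Itzykson and J.-B. Zuber, Quantum field theory techniques in graphical enumeration, \emph{Adv. in Appl. Math.} 1 (1980), 109--157.
\bibitem{bcfn} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, A differential approach to Ax--Schanuel, I, arXiv:2102.03384.
\bibitem{doetsch} G. Doetsch, Integraleigenschaften der Hermiteschen Polynome, \emph{Math. Z.} 32 (1930), 587--599.
\bibitem{foata} D. Foata, Some Hermite polynomial identities and their combinatorics, \emph{Adv. in Appl. Math.} 2 (1981), 250--259.
\bibitem{fj} J. Fres\'an and P. Jossen, A non-hypergeometric $E$-function, \emph{Ann. of Math.} 194 (2021), 903--942.
\bibitem{flq} J. Fres\'an, Y. H. J. Lam and Y. Qin, On Siegel's problem and Dwork's conjecture for $G$-functions, arXiv:2502.02147.
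\bibitem{gj} I. M. Gessel and P. Jayawant, A triple lacunary generating function for Hermite polynomials, \emph{Electron. J. Combin.} 12 (2005), \#R30.
\bibitem{katz87} N. M. Katz, On the calculation of some differential Galois groups, \emph{Invent. Math.} 87 (1987), 13--61.
\bibitem{katz90} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Princeton University Press, 1990.
\bibitem{ostrowski} A. Ostrowski, \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen, \emph{Math. Z.} 8 (1920), 241--298; English translation, arXiv:2211.02088.
\bibitem{pt} J. Pila and J. Tsimerman, Ax--Schanuel and exceptional integrability, arXiv:2202.04023.
\bibitem{vdps} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem{rt} G.-C. Rota and B. D. Taylor, The classical umbral calculus, \emph{SIAM J. Math. Anal.} 25 (1994), 694--711.
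\bibitem{stanley} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.
\bibitem{umemura} H. Umemura, Differential Galois theory of infinite dimension, \emph{Nagoya Math. J.} 144 (1996), 59--135.
\bibitem{wright} E. M. Wright, The number of connected sparsely edged graphs, \emph{J. Graph Theory} 1 (1977), 317--330.
\end{thebibliography}

\end{document}
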